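# Sharp rates for subgradient-push over time-varying directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the subgradient-push method of Nedić and Olshevsky, which minimizes a sum of $n$ convex functions over a $B$-connected sequence of directed graphs. Its known rate contains the product of an imbalance factor $1/\delta$, an inverse consensus gap and the dimension. We replace this product by $nB/\delta$. With a tuned stepsize, the normalized error after $T$ steps is $O(n\sqrt{B/(\delta T)})$. For $2^{-n/6}\le\delta\le 1/2$, no stepsize sequence improves on this in the worst case by more than an absolute constant. Over all $B$-connected sequences, nonincreasing stepsizes need $(n\cdot n!)^B/\varepsilon^2$ iterations, up to a polynomial factor in $n$ and $B$. Unrestricted stepsizes need $(\lfloor n/2\rfloor!)^B/\varepsilon^2$ iterations, up to a factor $n^{O(B)}$. We also prove convergence under weaker assumptions on the stepsizes, the subgradients and the graphs.

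## I. Introduction

We consider a network in which each node holds one convex function, and the nodes must minimize the sum by broadcasting over directed links that change with time. Nedić and Olshevsky [1] solved this problem with the subgradient-push method. It inserts subgradient steps into the push-sum protocol [2], as had been done for fixed graphs in [3].

For stepsize $1/\sqrt t$, the leading term of the error bound in [1] is
$$\frac{d\,L^2}{\delta(1-\lambda)}\cdot\frac{\ln T}{\sqrt T}.$$
Here $d$ is the dimension, $L$ bounds the subgradients, $\delta$ is the smallest push-sum weight, and $\lambda$ is the consensus rate. The estimates in [1] bound $1/(\delta(1-\lambda))$ by roughly $n^{2nB}$ in general, and by $O(n^3B)$ for regular graphs. That paper asks how $\delta$ and $\lambda$ depend on the graphs.

We show that $d/(\delta(1-\lambda))$ can be replaced by $nB/\delta$, and that this is the right order. We then find the worst case over all graph sequences. It depends strongly on whether the stepsizes must be monotone, as they are in [1].

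The closest work is that of Lin and Liu [4], [5]. They removed the logarithm for a fixed horizon, and their bounds retain the product $1/(\delta(1-\lambda))$. Olshevsky [6] showed that the error of a distributed subgradient method with stepsize $1/\sqrt t$ can scale with the inverse spectral gap. We know of no earlier lower bound for subgradient-push that captures the network dependence for all stepsizes. Optimal methods in other models appear in [7]–[9], and with long messages averages can be computed in linear time [10]. Our lower bounds concern subgradient-push, not every conceivable protocol.

Several of our tools have earlier sources.

- Weighted variances serve as Lyapunov functions in [4], [11], [12].
- The idea of charging the decrease of a variance to the gaps between sorted values comes from [13].
- Factorial imbalance for fixed digraphs was established in [14].
- Communication rounds without gradient steps are used in [7], [9].
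- One of our hard instances contains the classical maximum-of-coordinates function [15].

The paper is organized as follows. Section II states the results. Section III proves an energy inequality for perturbed push-sum, which yields the upper bounds in Section IV. Section V proves the lower bounds, and Section VI lists what remains open.

**Notation.** Norms are Euclidean, a prime denotes transposition, and $e_j$ is the $j$th basis vector. We write $\mathbf 1_S$ for the indicator vector of a set $S$, and $[a,b]$ for an interval of integers. Throughout,
$$\Pi=(n\cdot n!)^B,\qquad m=\lfloor n/2\rfloor,\qquad \Psi_T(x)=\min\{1,\sqrt{x/T}\}.$$

## II. Problem, Algorithm and Main Results

There are $n\ge2$ nodes, and node $i$ knows a convex function $f_i:\mathbb R^d\to\mathbb R$. We assume that $F=\sum_i f_i$ has a nonempty set $Z^*$ of minimizers, and we denote its minimum by $F^*$. The subgradients are *bounded* if those of $f_i$ have norm at most $L_i$. We then put $L=\sum_iL_i$.

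Let $N_j(t)$ be the out-neighborhood of $j$ in the graph $G(t)$, including $j$ itself, and let $d_j(t)=|N_j(t)|$. Times $0=t_0<t_1<\cdots$ define *windows* if the union of $G(t_k),\dots,G(t_{k+1}-1)$ is strongly connected for every $k$. The sequence is *$B$-connected* if we can take $t_k=kB$.

### A. The subgradient-push method

Let $A_{ij}(t)=1/d_j(t)$ for $i\in N_j(t)$, and $A_{ij}(t)=0$ otherwise. Starting from $y_i(0)=1$ and arbitrary $x_i(0)\in\mathbb R^d$, the method of [1] computes
$$
\begin{aligned}
w_i(t+1)&=\sum_jA_{ij}(t)x_j(t), & y_i(t+1)&=\sum_jA_{ij}(t)y_j(t),\\
z_i(t+1)&=\frac{w_i(t+1)}{y_i(t+1)}, & x_i(t+1)&=w_i(t+1)-\alpha(t+1)g_i(t+1).
\end{aligned}\tag{1}
$$
Here $g_i(t)\in\partial f_i(z_i(t))$ and $\alpha(t)\ge0$. As in [1], we set
$$\tilde z_i(T)=\frac{\sum_{t=1}^T\alpha(t)z_i(t)}{\sum_{t=1}^T\alpha(t)},\qquad \delta=\inf_{i,t}y_i(t).$$
We have $\delta\le1$, with equality for regular graphs. For window $k$, define
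$$\delta_k=\min_{i,\ t_k\le t\le t_{k+1}}y_i(t),\qquad a_k=\sum_{t_k<t\le t_{k+1}}\alpha(t).$$

### B. Our results

The first theorem concerns convergence.

**Theorem 1.** *Suppose that $\sum_ka_k=\infty$ and $\sum_ka_k^2/\delta_k<\infty$.*

*(a) If the subgradients are bounded, then all $\tilde z_i(T)$ converge to one point of $Z^*$.*

*(b) If $\delta>0$ and $\|g\|\le C(1+\|z\|)$ for all $i$, $z$ and $g\in\partial f_i(z)$, then all $z_i(t)$ converge to one point of $Z^*$.*

For a $B$-connected sequence, the hypotheses on $a_k$ follow from $\sum\alpha(t)=\infty$ and $\sum\alpha(t)^2<\infty$. Part (b) therefore extends [1, Theorem 1] to nonmonotone stepsizes and to subgradients of linear growth. It covers quadratics, for example, and does not need the strong convexity assumed in [16].

Part (a) allows unbounded windows. Suppose that the $k$th window eventually has length at most $\gamma\ln k/\ln(n\cdot n!)$, with $\gamma<1$. Lemma 3 below then gives $\delta_k\ge k^{-\gamma}$ for large $k$, so $\alpha(t)=1/t$ qualifies. Growing windows were studied for averaging in [17].

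The second theorem gives the rate.

**Theorem 2.** *Suppose that the graph sequence is $B$-connected and the subgradients are bounded. Then $\delta\ge n^2/\Pi$. For all $i$, all $z^*\in Z^*$, and all nonnegative $\alpha(1),\dots,\alpha(T)$ that are not all zero,*
$$
F(\tilde z_i(T))-F^*\le\frac{\frac12\sum_j\|x_j(0)-z^*\|^2+1000\,\frac{nB}{\delta}\,L^2\sum_{t=1}^T\alpha(t)^2}{\sum_{t=1}^T\alpha(t)}.\tag{2}
$$
*If $\|x_j(0)-z^*\|\le R$ for all $j$, then the constant stepsize $\alpha=(R/L)\sqrt{\delta/(2000BT)}$ gives error at most $45LRn\sqrt{B/(\delta T)}$. A lower bound on $\delta$ may be used in place of $\delta$.*

The stepsize $1/\sqrt t$ requires no knowledge of the network. For this choice, (2) has leading term $(nB/\delta)L^2\ln T/\sqrt T$, and the initial condition carries no network factor. For regular graphs, the constant $dn^3B$ of [1] becomes $nB$. The bound on $\delta$ is attained within a factor $4$ when $B\ge2$ and $n\ge4$ (Lemma 8).

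To discuss optimality, we define an *$(L,R)$-instance*. It consists of convex functions in some dimension with $\sum L_i\le L$, a rule for selecting subgradients, and initial points within distance $R$ of a minimizer. For a class $\mathcal G$ of graph sequences, let
$$\mathcal E_T(\mathcal G)=\inf_{\alpha}\ \sup\ \frac{F(\tilde z_i(T))-F^*}{LR}.$$
The supremum is over sequences in $\mathcal G$, $(L,R)$-instances and nodes. We write $\mathcal E_T^{\downarrow}$ when the infimum is restricted to nonincreasing stepsizes. Let $\mathcal G(n,B)$ be the class of $B$-connected sequences on $n$ nodes, and let $\mathcal G(n,B,\delta_0)$ be the subclass with $\delta\ge\delta_0$.

**Theorem 3.** *Let $n\ge12$, $2^{-n/6}\le\delta_0\le1/2$, and $\mathcal G=\mathcal G(n,B,\delta_0)$.*

*(a) For all $T\ge1$,*
$$\tfrac1{900}\,\Psi_T(n^2B/\delta_0)\le\mathcal E_T(\mathcal G)\le\mathcal E^\downarrow_T(\mathcal G)\le45\,\Psi_T(n^2B/\delta_0).$$

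*(b) There are a sequence in $\mathcal G$, an integer $\tau$, and a one-dimensional $(L,0)$-instance such that, for all nonincreasing stepsizes and all $T$,*
$$F(\tilde z_n(T))-F^*\ge\frac{nBL^2}{16000\,\delta_0}\cdot\frac{\sum_{t=\tau+1}^T\alpha(t)^2}{\sum_{t=1}^T\alpha(t)}.$$

By part (b), the order $(nB/\delta)L^2\ln T/\sqrt T$ is exact for the stepsize and the average used in [1], including the logarithm.

**Theorem 4.** *Let $n\ge6$ and $\mathcal G=\mathcal G(n,B)$. For all $T\ge1$:*

*(a)* $\displaystyle\frac{\Psi_T(B\Pi)}{544\,n^{5/2}B}\le\mathcal E_T^\downarrow(\mathcal G)\le45\,\Psi_T(B\Pi)$;

*(b)* $\displaystyle\tfrac1{63}\,\Psi_T\big(B(m!)^B\big)\le\mathcal E_T(\mathcal G)\le15\,\Psi_T\big(n^2B^2(\ln n)((m+1)!)^B\big)$.

Dropping monotonicity thus reduces the worst-case iteration count to roughly its square root.

The lower bounds in Theorems 3(a) and 4 are not caused by the choice of average. In each case we construct one instance that defeats all admissible stepsizes at once. The bound then holds at every point in the convex hull of one node's iterates.

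## III. Perturbed Push-Sum Protocol

In this section the last update in (1) is $x_i(t)=w_i(t)+\epsilon_i(t)$, with arbitrary vectors $\epsilon_i(t)$. For $t>s$, put
$$\Phi(t,s)=A(t-1)\cdots A(s),\qquad K_{ij}(t,s)=\Phi_{ij}(t,s)/y_i(t).$$
Unrolling the recursion gives
$$z_i(t)=\sum_jK_{ij}(t,s)x_j(s)+\sum_{s<r<t}\sum_jK_{ij}(t,r)\epsilon_j(r).\tag{3}$$

Let $\bar x(t)=\frac1n\sum_ix_i(t)$. The matrices are column-stochastic, so $\sum_iy_i(t)=n$ and $\bar x(t-1)=\frac1n\sum_iy_i(t)z_i(t)$. We use the quantities
$$\hat z_i(t)=\frac{x_i(t)}{y_i(t)},\qquad V(t)=\sum_iy_i(t)\|\hat z_i(t)-\bar x(t)\|^2,$$
$$\rho(t)=\operatorname{diam}\{z_i(t)\}_i,\qquad \omega_k=\operatorname{diam}\{\hat z_i(t_k)\}_i,\qquad E_k=\sum_{t_k<t\le t_{k+1}}\sum_j\|\epsilon_j(t)\|.$$

The main result of the section is the following.

**Lemma 1.** *For every window $k$:*

*(a) $\rho(t)\le\omega_k+E_k/\delta_k$ for $t_k<t\le t_{k+1}$;*

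*(b) $\displaystyle V(t_{k+1})\le V(t_k)-\frac{\delta_k}{110n}\,\omega_k^2+2\omega_kE_k+\frac{E_k^2}{\delta_k}$.*

Without perturbations, part (b) and $V(t_k)\le n\omega_k^2$ show that $V$ contracts by the factor $1-\delta_k/(110n^2)$ in each window. So exponentially slow consensus requires exponential imbalance. Substituting this rate into the bound of [1] would give $1/\delta^2$. We instead use (b) directly and pay for $1/\delta$ only once.

We first treat the unperturbed dynamics on window $k$:
$$\xi_i(t_k)=\hat z_i(t_k),\qquad y_i(t+1)\xi_i(t+1)=\sum_jA_{ij}(t)y_j(t)\xi_j(t).$$
A *message* is a triple $(j,i,t)$ with $i\in N_j(t)$ and $t_k\le t<t_{k+1}$. It starts at $\xi_j(t)$ and ends at $\xi_i(t+1)$. Define
$$D=\sum_{(j,i,t)}\frac{y_j(t)}{d_j(t)}\|\xi_j(t)-\xi_i(t+1)\|^2 .$$
By the variance identity at each receiver, $D$ equals the decrease of $\sum_iy_i\|\xi_i-c\|^2$ over the window, for any fixed $c$.

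**Lemma 2.** $\omega_k^2\le110\,nD/\delta_k$.

**Proof.** After projecting onto the direction of the diameter, we may assume that the values are scalar. For a level $\theta$ and a receiver $(i,t)$, let
$$P^\pm_{i,t}(\theta)=\sum_jA_{ij}(t)y_j(t)\big(\pm(\xi_j(t)-\theta)\big)_+,\qquad \Delta_{i,t}=\min\{P^+_{i,t},P^-_{i,t}\},$$
and put $\Delta=\sum_{i,t}\Delta_{i,t}$. The difference $P^+_{i,t}-P^-_{i,t}$ equals $y_i(t+1)(\xi_i(t+1)-\theta)$. Integrating on each side of $\xi_i(t+1)$ therefore gives $D=2\int\Delta(\theta)\,d\theta$.

Consider the gaps between consecutive distinct values $\xi_i(t_k)$. Call a gap of length $g$ *weak* if its middle third contains a level $\theta$ with $\Delta(\theta)\le\delta_kg/24$. Choose one such level in each weak gap. Every other gap contributes at least $\delta_kg^2/36$ to $D$. By Cauchy–Schwarz, these other gaps have total length at most $6\sqrt{nD/\delta_k}$. We bound the weak gaps in three steps.

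*Step 1: the values stay away from the chosen levels.* Fix a chosen level $\theta$ in a gap of length $g$, and let $\mu(t)=\min_j|\xi_j(t)-\theta|$. Then
$$y_i(t+1)|\xi_i(t+1)-\theta|=P^+_{i,t}+P^-_{i,t}-2\Delta_{i,t}\ge y_i(t+1)\mu(t)-2\Delta_{i,t}.$$
Hence $\mu(t)\ge g/3-2\Delta(\theta)/\delta_k\ge g/4$ throughout the window.

The messages into $(i,t)$ that cross $\theta$ make up the smaller of $P^+_{i,t}$ and $P^-_{i,t}$. Each contributes at least $\delta_kg/(4d_j(t))$, so
$$\sum_{(j,i,t)\text{ crossing }\theta}\frac1{d_j(t)}\le\frac16.\tag{4}$$
At least one message crosses $\theta$. Otherwise the self-messages keep every node on its initial side, and then no edge of the window joins the two sides.

*Step 2: the degrees are bounded by the final populations.* The chosen levels cut the line into cells. Fix a cell $b$, let $n_b(t)$ be the number of nodes in it at time $t$, and put $n_b=n_b(t_{k+1})$.

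For a node $j$ in $b$ at time $t$, let $p_{j,t}$ be the fraction of its messages that end outside $b$. Applying (4) at the endpoints of $b$ gives $\sum_{j,t}p_{j,t}\le1/3$. In particular, $d_j(t)\le\frac32n_b(t+1)$.

If $j$ leaves $b$ at this step, then $1\le d_j(t)p_{j,t}\le\frac32n_b(t+1)p_{j,t}$. Therefore
$$n_b(t)\le n_b(t+1)\Big(1+\tfrac32\sum_jp_{j,t}\Big).$$
It follows that $n_b(t)\le e^{1/2}n_b$ throughout the window. Every sender in $b$ thus has $d_j(t)\le\frac52n_b$.

*Step 3: summation.* For each cell and each of the two directions, select a message from that cell that crosses the most chosen levels in that direction, if any does. Together, the selected messages cross all chosen levels.

Suppose that a message selected from $b$ crosses the levels of weak gaps of total length $\ell$. By Step 1 its length is at least $\ell/2$. By Step 2 it contributes at least $\delta_k\ell^2/(10n_b)$ to $D$. Since $\sum_bn_b=n$, Cauchy–Schwarz bounds the total length of the weak gaps by $\sqrt{20nD/\delta_k}$. Finally, $(6+\sqrt{20})^2<110$. ∎

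**Proof of Lemma 1.** Apply (3) with $s=t_k$. Its first sum is $\xi_i(t)$, which lies in the convex hull of the points $\hat z_j(t_k)$. All coefficients $K_{ij}$ lie between $0$ and $1/\delta_k$. This proves (a).

For (b), write $\hat z_i(t_{k+1})=\xi_i(t_{k+1})+\zeta_i$. Column-stochasticity gives $\sum_iy_i(t_{k+1})\|\zeta_i\|\le E_k$, and hence $\|\zeta_i\|\le E_k/\delta_k$. Also $\|\xi_i(t_{k+1})-\bar x(t_k)\|\le\omega_k$. Therefore
$$V(t_{k+1})\le\sum_iy_i(t_{k+1})\|\hat z_i(t_{k+1})-\bar x(t_k)\|^2\le V(t_k)-D+2\omega_kE_k+E_k^2/\delta_k.$$
Lemma 2 completes the proof. ∎

We also need estimates in terms of $n$ and $B$ alone. For a row vector $r$, let $\operatorname{osc}r=\max_jr_j-\min_jr_j$.

**Lemma 3.** *(a) If all windows that start before time $t$ have length at most $B$, then $y_i(t)\ge n^2/\Pi$ for all $i$.*

*(b) For a $B$-connected sequence and $\Phi=\Phi((k+m)B,kB)$,*
$$\operatorname{osc}(r\Phi)\le\Big(1-\tfrac12((m+1)!)^{-B}\Big)\operatorname{osc}r.$$

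**Proof.** A node with an out-neighbor in a set $S$ sends at least the fraction $1/(n+1-|S|)$ of its mass into $S$. We iterate this observation backward through a window of length at most $B$, with product matrix $W$. The result is
$$\mathbf 1_S'W\ge(n+1-|S|)^{-B}\,\mathbf 1_{\hat S}',\tag{5}$$
where $\hat S\supseteq S$. The inclusion is strict unless $S$ is empty or contains every node.

(a) Let $t_k$ be the last window boundary with $t_k\le t$. The diagonal entries of the matrices are at least $1/n$, so $y_i(t)\ge n^{1-B}y_i(t_k)$. Now apply (5) repeatedly, starting from $S=\{i\}$. If $k\ge n-1$, then $n-1$ applications give $y_i(t_k)\ge n(n!)^{-B}$. If $k<n-1$, we reach time $0$ and obtain
$$y_i(t_k)\ge(k+1)\big((n-k)!/n!\big)^B\ge n(n!)^{-B},$$
because $(k+1)(n-k)\ge n$.

(b) Rescale $r$ to have minimum $0$ and maximum $1$. After replacing $r$ by $\mathbf 1'-r$ if necessary, at least $n-m$ entries are at least $1/2$. Then $m$ applications of (5) show that every entry of $r\Phi$ is at least $\frac12((m+1)!)^{-B}$. No entry exceeds $1$. ∎

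## IV. Convergence Results for the Subgradient-Push Method

We now take $\epsilon_i(t)=-\alpha(t)g_i(t)$. Fix $z^*\in Z^*$ and put
$$U_k=V(t_k)+n\|\bar x(t_k)-z^*\|^2=\sum_jy_j(t_k)\|\hat z_j(t_k)-z^*\|^2.$$

**Lemma 4.** *Suppose that the subgradients of $f_j$ have norm at most $L_j$ at all the points $z_l(t)$ with $t_k<t\le t_{k+1}$, and let $L=\sum_jL_j$. Then, for these $t$ and every $i$,*
$$n\|\bar x(t)-z^*\|^2+2\alpha(t)\big(F(z_i(t))-F^*\big)\le n\|\bar x(t-1)-z^*\|^2+4\alpha(t)L\rho(t)+\frac{\alpha(t)^2L^2}n.\tag{6}$$
*Moreover,*
$$U_{k+1}+2\sum_{t_k<t\le t_{k+1}}\alpha(t)\big(F(z_i(t))-F^*\big)+\frac{\delta_k\omega_k^2}{220n}\le U_k+\frac{2000\,nL^2a_k^2}{\delta_k}.\tag{7}$$

**Proof.** Inequality (6) is the usual estimate for the average; compare [1, Lemma 8]. We have $\bar x(t)=\bar x(t-1)-\frac{\alpha(t)}n\sum_jg_j(t)$. Since $\bar x(t-1)$ is a convex combination of the $z_j(t)$,
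$$g_j(t)'(\bar x(t-1)-z^*)\ge f_j(z_j(t))-f_j(z^*)-L_j\rho(t)\ge f_j(z_i(t))-f_j(z^*)-2L_j\rho(t).$$
Expanding the square gives (6).

Now sum (6) over the window and add Lemma 1(b). Put $E=La_k$, so that $E_k\le E$. By Lemma 1(a), the terms added to $U_k$ total at most
$$-\frac{\delta_k\omega_k^2}{110n}+6\omega_kE+\frac{6E^2}{\delta_k}.$$
The inequality $6\omega_kE\le\delta_k\omega_k^2/(220n)+1980nE^2/\delta_k$ then gives (7). ∎

**Proof of Theorem 1.** (a) Summing (7) shows that $\sum_k\delta_k\omega_k^2$ and $\sum_t\alpha(t)(F(z_1(t))-F^*)$ are finite. By Lemma 1(a) and Cauchy–Schwarz,
$$\sum_t\alpha(t)\rho(t)\le\sum_k\big(a_k\omega_k+La_k^2/\delta_k\big)<\infty.$$
Also $\sum_t\alpha(t)^2\le\sum_ka_k^2<\infty$. Hence (6) implies that $\|\bar x(t)-z^*\|$ converges for every $z^*\in Z^*$.

Since $\sum_t\alpha(t)=\infty$, we have $F(z_1(t))\to F^*$ and $\rho(t)\to0$ along a common subsequence. So $\bar x(t)$ has a cluster point in $Z^*$, and therefore converges to it. Finally, $\sum_t\alpha(t)\|z_i(t)-\bar x(t-1)\|<\infty$, so every $\tilde z_i(T)$ has the same limit.

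(b) Let $M_k$ be the largest value of $\|z_i(t)-z^*\|$ in window $k$. Lemma 4 applies there with $L=C'(1+M_k)$, where $C'=nC(1+\|z^*\|)$. By (3),
$$M_k\le\sqrt{U_k/\delta}+C'(1+M_k)a_k/\delta.$$
Since $a_k\to0$, this gives $1+M_k\le2(1+\sqrt{U_k/\delta})$ for large $k$. Then (7) gives $1+U_{k+1}\le(1+C''a_k^2)(1+U_k)$ for a constant $C''$. The iterates are therefore bounded, and so are the subgradients at the iterates.

The proof of (a) now applies. Because $\delta>0$, it also gives $\omega_k\to0$. Hence $\rho(t)\to0$, and each $z_i(t)$ has the same limit as $\bar x(t)$. ∎

**Proof of Theorem 2.** The bound on $\delta$ is Lemma 3(a). We may set $\alpha(t)=0$ for $t>T$. Sum (7) over $k$, using
$$\sum_ka_k^2\le B\sum_t\alpha(t)^2,\qquad U_0=\sum_j\|x_j(0)-z^*\|^2.$$
Convexity of $F$ gives (2). The last claim follows by substitution. ∎

**Remark 1.** Fast mixing can still be exploited. Suppose that all $A(t)$ are doubly stochastic with second singular value at most $s<1$. Then windows of length one satisfy $\omega_k^2\le2D/(1-s^2)$. Using this in place of Lemma 2 replaces $nB/\delta$ in (2) by $O(1/(1-s))$.

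**Proof of the upper bounds in Theorems 3 and 4.** If only $\alpha(1)$ is positive, then $\tilde z_i(T)=z_i(1)$, whose error is at most $LR$. Together with Theorem 2, this proves the upper bounds in Theorems 3(a) and 4(a).

For Theorem 4(b), put
$$\tau=mB\,\big\lceil2((m+1)!)^B\ln\Pi\big\rceil\le2n^2B^2(\ln n)((m+1)!)^B.$$
We may assume that $r=\lfloor T/\tau\rfloor\ge1$. Let $\alpha(t)=\alpha$ at multiples of $\tau$, and $\alpha(t)=0$ otherwise.

Suppose that $t$ and $s=t-l\tau$ are multiples of $\tau$, with $l\ge1$. By Lemma 3(b), row $i$ of $\Phi(t,s)$ has oscillation at most $\Pi^{-l}$. Its average with weights $y_j(s)/n$ is $y_i(t)/n$. Hence
$$|K_{ij}(t,s)-1/n|\le\Pi^{-l}/\delta\le2^{-l}/n.$$
By (3), $\rho(k\tau)\le2(2^{-k}R+\alpha L/n)$. Summing (6) now bounds the error by
$$\frac{nR^2}{2\alpha r}+\frac{4LR}r+\frac{9\alpha L^2}{2n}.$$
For $\alpha=nR/(3L\sqrt r)$, this is at most $7LR/\sqrt r\le10LR\sqrt{\tau/T}$. ∎

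## V. Lower Bounds

In all our examples, only $f_1$ and $f_n$ are nonzero. Their linear parts pull in opposite directions and keep the two nodes apart. The displaced nodes then compute subgradients that make little progress. Multiplying the functions by a constant only rescales the stepsizes, so we normalize $L$ at the end of each proof.

Call a graph *ordered* if every $N_j$ is an interval whose two endpoints are nondecreasing in $j$. Such graphs have the following total positivity property; see [18] for the general theory.

**Lemma 5.** *Let all the graphs be ordered, let $\Phi=\Phi(t,s)$, and let $p$ be a positive vector. Then $\Phi_{in}/(\Phi p)_i$ is nondecreasing in $i$, and $\Phi_{i1}/(\Phi p)_i$ is nonincreasing in $i$. Consequently,*
$$\frac{\Phi_{in}}{(\Phi p)_i}\le\frac1{\sum_{l\ge i}(\Phi p)_l},\qquad\frac{\Phi_{i1}}{(\Phi p)_i}\le\frac1{\sum_{l\le i}(\Phi p)_l},\tag{8}$$
*and*
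$$K_{11},\,K_{nn}\ \ge\ 1/n\ \ge\ K_{1n},\,K_{n1}.\tag{9}$$

**Proof.** Let $i<\hat\imath$ and $j<\hat\jmath$. If $A_{i\hat\jmath}A_{\hat\imath j}>0$, then $i\in N_j$ and $\hat\imath\in N_{\hat\jmath}$, so $A_{ij}A_{\hat\imath\hat\jmath}=A_{i\hat\jmath}A_{\hat\imath j}$. Thus all $2\times2$ minors of $A(t)$ are nonnegative. By Cauchy–Binet, the same holds for $\Phi$.

Summing the minors that involve column $n$, or column $1$, with weights $p_j$ gives the monotonicity. Since the columns of $\Phi$ sum to one, (8) follows. Taking $p=y(s)$ gives (9) in the same way. ∎

### A. Arbitrary stepsizes

We call a graph sequence *symmetric* if it is invariant under $j\mapsto n+1-j$.

**Lemma 6.** *Consider a symmetric sequence of ordered graphs and an integer $\tau\ge1$. Suppose that some vector $\phi$, with $\phi_{n+1-j}=-\phi_j$ and $|\phi_j|\le1$, satisfies $\phi'\Phi(t,s)e_n\ge1/2$ whenever $1\le t-s\le\tau$.*

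*(a) The quantity $\kappa(t,s)=K_{nn}(t,s)-K_{n1}(t,s)$ is nonnegative, and it is at least $1/n$ when $t-s\le\tau$.*

*(b) For every $T$ there is an $(L,R)$-instance with the following property. For all nonnegative stepsizes, $F-F^*\ge LR\,\Psi_T(\tau)/(15\sqrt2)$ on the convex hull of the first $T$ iterates of node $\lceil n/2\rceil$.*

**Proof.** (a) The sequence $K_{in}-K_{i1}$ is nondecreasing in $i$ by Lemma 5, and it is antisymmetric. So its absolute value is at most $\kappa$. For $t-s\le\tau$,
$$n\kappa\ge\sum_iy_i(t)\phi_i(K_{in}-K_{i1})=2\phi'\Phi e_n\ge1.$$

(b) Put $r=\lceil T/\tau\rceil$ and $\varepsilon=R/(3\sqrt r)$. For $z=(v,u)\in\mathbb R\times\mathbb R^{9r}$, define
$$f_n=v+\big(v+\max_lu_l\big)_+,\qquad f_1=-v+\big(-v+\max_lu_l\big)_+ .$$
Then $F^*=F(0)=0$, and $F\ge2u_l$ for every $l$. The two Lipschitz constants sum to less than $5$. All nodes start at $(0,\varepsilon\mathbf 1)$, which is at distance $R$ from the origin.

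When a bracket is positive, we use the smallest maximizing index $l$. Otherwise we use the zero subgradient of that term. By induction, the iterates of nodes $i$ and $n+1-i$ differ only in the sign of $v$. In particular, the two brackets are positive at the same times. Call these times *active*.

The $u$-coordinates receive only nonpositive perturbations, so they never exceed $\varepsilon$. At time $s$, nodes $1$ and $n$ perturb $v$ by opposite amounts of size at least $\alpha(s)$. By (3) and part (a), the $v$-coordinate of $z_n(t)$ is at most $-\frac1n\sum_{t-\tau\le s<t}\alpha(s)$, where the sum is over $s\ge1$. Thus
$$t\text{ is active}\quad\Longrightarrow\quad\sum_{t-\tau\le s<t}\alpha(s)<n\varepsilon.$$

Split $[1,T]$ into $r$ blocks of length at most $\tau$. In each block, the active steps other than the last one have total stepsize less than $n\varepsilon$. The last active steps of the blocks affect at most $r$ coordinates of $u$. Among the remaining $8r$ or more coordinates, some $u_l$ therefore receives total perturbation at most $n\varepsilon/8$ in absolute value from each of nodes $1$ and $n$.

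For $i=\lceil n/2\rceil$, the symmetry of $y(t)$ and (8) give $K_{i1},K_{in}\le2/n$. So $u_l\ge\varepsilon/2$ at every iterate of node $i$, and $F\ge\varepsilon$ on the convex hull of these iterates. Multiply the functions by $L/5$ and use $r\le2\max\{1,T/\tau\}$. ∎

**Proof of the lower bounds in Theorem 3.** *The graph.* Let $c=\lfloor n/6\rfloor$, $0\le\ell\le c$, and $J=[c+1,c+\ell]$. Start with the bidirectional path on $[1,n]$. Add the edges $j\to j-2$ for $j\in J$, together with their mirror images. The resulting graph is ordered and symmetric. We use it at multiples of $B$, and we use the edgeless graph at all other times.

*Its imbalance.* Let $H$ be the matrix of this graph, let $\pi>0$ satisfy $H\pi=\pi$, and put $q_j=\pi_j/d_j$. The vector $\pi$ is symmetric. For $k\le n/2$, balancing the flow between $[1,k]$ and its complement gives
$$q_k=(1+\mathbf 1_J(k+1))\,q_{k+1}+\mathbf 1_J(k+2)\,q_{k+2}.$$
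So $q_j$ is nonincreasing on the left half. It equals a constant $q$ on $[c+\ell,n+1-c-\ell]$, and it equals $\Lambda_\ell q$ on $[1,c-1]$, where
$$\Lambda_0=1,\qquad\Lambda_1=3,\qquad\Lambda_{\ell+1}=2\Lambda_\ell+\Lambda_{\ell-1}.$$
Consecutive values of $\Lambda_\ell$ have ratio between $2$ and $3$.

All degrees lie between $2$ and $4$, so $2q\le\pi_j\le4\Lambda_\ell q$. Hence $y(t)\ge\pi/(4\Lambda_\ell q)$ for all $t$, and $\delta\ge1/(2\Lambda_\ell)$. Choose the largest $\ell\le c$ with $2\Lambda_\ell\le1/\delta_0$, and write $\Lambda=\Lambda_\ell$. Then $\delta\ge\delta_0$. The assumed range of $\delta_0$ ensures that $\Lambda\ge1/(6\delta_0)$.

*Slow mixing.* Put $h=(n-1)/2-2c\ge n/8$. Let $\phi_j$ be $(j-\frac{n+1}2)/h$, truncated to lie between $-1$ and $1$. The vector $\phi'H-\phi'$ has only one negative entry. This entry equals $-1/(3h)$ and sits at node $j_+=n-2c$. Applying (8) with $p=\pi$ gives, for all $l\ge0$,
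$$(H^l)_{j_+n}\le\frac{3q}{2\Lambda q(c-1)}.$$
Since $c-1\ge n/17$, each application of $H$ lowers $\phi'H^le_n$ by at most $68/(\Lambda n^2)$. The hypothesis of Lemma 6 therefore holds with
$$\tau=B\lfloor\Lambda n^2/144\rfloor\ge\frac{n^2B}{1728\,\delta_0}.$$
Lemma 6(b) proves the lower bound in (a).

For (b), take $f_n=\frac L3z$ and $f_1=\frac L3(-z+(-z)_+)$, and start all nodes at $0$. Use the subgradient $-L/3$ for $f_1$ at $0$. By induction,
$$z_1(t)=-z_n(t)=\frac L3\sum_{s<t}\alpha(s)\kappa(t,s)\ge0.$$
For nonincreasing stepsizes and $t>\tau$, this is at least $L\tau\alpha(t)/(3n)$. Since $F(z)=\frac L3(-z)_+$, the claim follows. ∎

The remaining examples use two kinds of step. In a *minus step*, node $j$ has $N_j=[1,j]$. In a *plus step*, it has $N_j=[1,\min\{j+1,n\}]$. For a nonnegative mass vector $p$, define
$$b_l=\sum_jp_j\binom{j-1}l,\qquad\beta_0=1,\qquad\beta_l=\prod_{k=2}^{l+1}\frac1{k^B-1}.$$

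**Lemma 7.** *A minus step divides $b_l$ by $l+1$. For $l\ge1$, a plus step followed by $B-1$ minus steps replaces $b_l$ by at most $(b_l+b_{l-1})/(l+1)^B$. The sequence $\beta_l$ is a fixed point of this recursion, and*
$$1\le\beta_l\,((l+1)!)^B\le l+1.$$
*If $B\ge2$, the upper bound may be replaced by $2$.*

**Proof.** The average of $\binom{i-1}l$ over $i\in[1,k]$ is $\binom{k-1}l/(l+1)$. Together with Pascal's rule, this gives the first two claims. The fixed point property is immediate. The bounds follow from $\prod_{k=2}^{l+1}(1-k^{-1})^{-1}=l+1$ and $\prod_{k\ge2}(1-k^{-2})^{-1}=2$. ∎

**Proof of the lower bound in Theorem 4(b).** Nodes $1,\dots,m$ take plus steps at multiples of $B$ and minus steps at other times. The last $m$ nodes act as their mirror images. If $n$ is odd, the middle node has out-neighborhood $[m,m+2]$ at multiples of $B$, and sends only to itself otherwise. This sequence is ordered, symmetric and $B$-connected.

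Place a unit mass at node $1$ at any time, and discard mass when it leaves $[1,m]$. By Lemma 7 and induction, $b_l\le\beta_l$ just before each plus step. The mass at node $m$ is $b_{m-1}$, so each plus step discards at most $\beta_{m-1}/(m+1)\le(m!)^{-B}$.

Put $\tau=B\lfloor(m!)^B/4\rfloor\ge B(m!)^B/8$. For $\tau$ steps, at least $3/4$ of the mass remains in $[1,m]$. By symmetry, Lemma 6 applies with $\phi_j=\operatorname{sign}(j-\frac{n+1}2)$, and it gives the claim. ∎

### B. Nonincreasing stepsizes

For the last example, all nodes take the same kind of step at each time, and the sequence has period $P=n^2B$. A period begins with $n^2-1$ windows, each consisting of a plus step followed by $B-1$ minus steps. It ends with one window consisting of $B-1$ minus steps followed by a plus step. The sequence is ordered and $B$-connected. Call $t$ *special* if $t\equiv-1\pmod P$.

**Lemma 8.** *Let $n\ge4$. Then $y_n(t)\le1/2$ for all $t\ge1$. At special times, $y_n(t)\le2n^3/\Pi$, and $y_n(t)\le4n^2/\Pi$ if $B\ge2$.*

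**Proof.** All out-neighborhoods are initial intervals, so $y_i(t)$ is nonincreasing in $i$. Thus $y_n(t)\le(y_{n-1}(t-1)+y_n(t-1))/n\le2/n$.

Apply Lemma 7 to $p=y/n$. At the start of a period, $\max_l(b_l-\beta_l)_+\le2^n$. Since $b_0=\beta_0$, each of the first $n^2-1$ windows multiplies this excess by at most $\max\{2^{-B},2\cdot3^{-B}\}\le(2/3)^B$.

For $n\ge4$ we have $(3/2)^{n^2-1}\ge2^nn!$. After these windows, the excess is therefore at most $(n!)^{-B}\le\beta_{n-1}$. The next $B-1$ minus steps give $y_n=nb_{n-1}\le2n^{2-B}\beta_{n-1}$. The bounds on $\beta_{n-1}$ finish the proof. ∎

Node $n$ need not have its smallest weight at most times, so at those times it may compute useful subgradients. We construct an instance in which one special step cancels the progress of a whole period.

**Proof of the lower bound in Theorem 4(a).** For $t\ge1$, let
$$\Gamma(t)=K_{nn}(t,t-1)-\frac1n=\frac1{ny_n(t)}-\frac1n.$$
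Let $\Gamma$ be the infimum of $\Gamma(t)$ over special times. Lemma 8 gives
$$n\Gamma(t)\ge1,\qquad n\Gamma\ge\Pi/(4n^3).$$

*The instance.* Put
$$\eta=\frac1{8P},\qquad\theta^2=\tfrac12\min\Big\{1,\frac{Pn\Gamma}T\Big\},\qquad R_0=\frac R3,\qquad\varepsilon=\theta R_0.$$
For $z=(u,v)\in\mathbb R^2$, let $\chi(z)=v+\theta u$ and define
$$f_n=\chi+\eta\max\{\chi,-P\chi\},\qquad f_1=-\chi+\eta(-v)_+ .$$
Then $F^*=F(0)=0$ and $F\ge\eta\theta u$. The Lipschitz constants sum to at most $3$. Nodes $1$ and $n$ start at $(R_0,3\varepsilon)$ and $(R_0,-3\varepsilon)$, respectively. All other nodes start at $(R_0,0)$.

Let $\sigma(t)=1$ if $\chi(z_n(t))\ge0$, and $\sigma(t)=-P$ otherwise. Let $\nu(t)=1$ if the $v$-coordinate of $z_1(t)$ is negative, and $\nu(t)=0$ otherwise. We select the subgradients
$$g_n=(1+\eta\sigma)(\theta,1),\qquad g_1=-(\theta,1)-\eta\nu\,(0,1).$$
Define
$$X(t)=\sum_{s\le t}\alpha(s)\sigma(s),\qquad Y(t)=\sum_{s\le t}\alpha(s)\nu(s),\qquad X^*(t)=\max_{0\le s\le t}X(s)\ge0.$$
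Then
$$\bar x(t)=\Big(R_0-\frac{\eta\theta}nX(t),\ \frac\eta n\big(Y(t)-X(t)\big)\Big).\tag{10}$$
Our goal is to bound $X^*(T)$.

*Displacement.* Regard the initial offsets as perturbations at time $0$. All perturbations at node $1$ are then coordinatewise nonnegative, and all those at node $n$ are nonpositive. By (3), (9) and the monotonicity of the stepsizes,
$$z_1(t)\ge\bar x(t-1)\quad(t\ge1),\qquad\chi(z_n(t))\le\chi(\bar x(t-1))-\tfrac12\Gamma(t)\alpha(t)\quad(t\ge2).\tag{11}$$
Also $\chi(z_n(1))=-\varepsilon/2$, so $\sigma(1)=-P$. Equations (10) and (11) now give two implications, whose right sides are evaluated at time $t-1$:
$$\nu(t)=1\ \Longrightarrow\ Y<X,\tag{12}$$
$$\sigma(t)=1\ \Longrightarrow\ \tfrac12n\Gamma(t)\alpha(t)\le n\varepsilon+\eta(Y-X^*)+2\eta(X^*-X).\tag{13}$$

*Records.* Call $t$ a *record* if $X^*(t)>X^*(t-1)$. At a record, $\sigma(t)=1$ and $X^*(t-1)-X(t-1)<\alpha(t)$.

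By (12), $\nu=0$ up to and including the first record. At that record, (13) gives $\alpha/2\le n\varepsilon+2\eta\alpha$, so $\alpha\le4n\varepsilon$. By monotonicity, every record and every step with $\nu=1$ has stepsize at most $4n\varepsilon$. Then (12) gives $Y\le X^*+4n\varepsilon$ at all times, and (13) becomes
$$\sigma(t)=1\ \Longrightarrow\ \tfrac12n\Gamma(t)\alpha(t)\le\tfrac32n\varepsilon+2\eta\big(X^*(t-1)-X(t-1)\big).\tag{14}$$

Let $t$ be special with $\alpha(t)\ge6\varepsilon/\Gamma$. If $\sigma(t)=1$, then (14) gives
$$X^*(t-1)-X(t-1)\ge\frac{n\Gamma\alpha(t)}{8\eta}\ge P\alpha(t).$$
If $\sigma(t)=-P$, then $X^*(t)-X(t)\ge P\alpha(t)$. In both cases, no record occurs in $[t,t+P-1]$.

If instead $\alpha(t)<6\varepsilon/\Gamma$, then each step in this interval raises $X^*$ by at most $6\varepsilon/\Gamma$. Fewer than $P$ steps precede the first special time, and each of them raises $X^*$ by at most $4n\varepsilon$. Hence
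$$X^*(T)\le4n\varepsilon P+6\varepsilon T/\Gamma.$$

*Conclusion.* By (10) and (11), for $t\le T$ the $u$-coordinate of $z_1(t)$ is at least
$$R_0\Big[1-\theta^2\Big(\frac12+\frac{3T}{4Pn\Gamma}\Big)\Big]\ge\frac38R_0.$$
After we multiply the functions by $L/3$, the error on the convex hull of these iterates is at least $LR\theta/(192P)$. Since $P=n^2B$ and $Pn\Gamma\ge B\Pi/(4n)$, this is at least $LR\,\Psi_T(B\Pi)/(544n^{5/2}B)$. ∎

## VI. Conclusions

The network enters the rate of subgradient-push through the factor $nB/\delta$. In the range of Theorem 3, the resulting error bound is optimal up to an absolute constant, for all horizons and among all stepsizes. In the worst case, the iteration count has order $(n\cdot n!)^B$ for nonincreasing stepsizes and about $(\lfloor n/2\rfloor!)^B$ for arbitrary ones.

The bounds of Theorem 4 do not match up to constants. A factor $O(n^{5/2}B)$ in the error remains in part (a). A factor $(m+1)^{B/2}$, times a polynomial, remains in part (b). Theorem 4(b) shows that Theorem 3(a) cannot extend to the smallest possible values of $\delta$ for large $n$, but we have not found its exact range. Finally, the tuned stepsizes use information about the network, and we do not know whether an adaptive rule can match them without it.
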